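\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\Bbar}{\overline B}
\newcommand{\sk}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Question}[Thm]{Question}

\title[Laczkovich's problem in normed spaces]{Laczkovich's Lipschitz mapping problem with one constant for all dimensions and all norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G\'asp\'ar recently proved that every set of positive measure in $\R^d$ has a Lipschitz image that is a ball. We prove that in every finite-dimensional normed space, a measurable set with the volume of a ball of radius $R$ can be mapped onto a ball of radius $10^{-4}R$ by a 1-Lipschitz map of the space. For any set and any two norms on $\R^d$, this determines the largest attainable radius up to an absolute factor. We also show that a constant factor must be lost, even in Euclidean spaces of large dimension.
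\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the quantitative form of a question from \cite{Laczkovich}. We write $\lambda$ for Lebesgue measure.

\begin{Question}[Laczkovich]
Is a cube a Lipschitz image of every measurable set $A\subseteq\R^d$ with $\lambda(A)>0$?
\end{Question}

On the line, one can use the map $x\mapsto\lambda(C\cap(-\infty,x])$ for a compact $C\subseteq A$. The planar case was settled by Preiss, and again by Jones using a theorem of Uy; see \cite{ACP}. Matou\v sek \cite{Matousek} showed that all planar sets of measure $1$ can be contracted onto a square of one fixed size. G\'asp\'ar \cite{Gaspar} answered the question in every dimension, and extended Matou\v sek's theorem with a constant depending on $d$. We will use the following form of his result \cite[Theorem 1.11]{Gaspar}, in which $B_2$ is the closed Euclidean unit ball:

\begin{Thm}[G\'asp\'ar]\label{gaspar}
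Let $C\subseteq B_2$ be compact with $\lambda(B_2\setminus C)=\rho^d\lambda(B_2)$, where $0\le\rho<1$. Then some map from $C$ onto $(1-\rho)B_2$ is 1-Lipschitz in the Euclidean norm.
\end{Thm}

Let $X=(\R^d,\|\cdot\|)$ be a normed space with closed unit ball $B_X$. Our main result has a constant that depends neither on the dimension nor on the norm:

\begin{Thm}\label{main}
Let $R>0$, and let $A\subseteq X$ be measurable with $\lambda(A)\ge\lambda(RB_X)$. Then there is a 1-Lipschitz map $f:X\to X$ such that
\[f(A)=f(X)=10^{-4}R\,B_X.\]
\end{Thm}

For example, every set of measure $1$ in $\R^d$ can be mapped onto $[0,10^{-4}]^d$ by a map that is 1-Lipschitz in the maximum norm. The theorem also handles different norms on the domain and the target. Up to an absolute factor, the size of the Jacobian is the only obstruction:

\begin{Cor}\label{twonorms}
Let $X$ and $Y$ be $\R^d$ with two norms, and let $\delta$ be the largest value of $|\det T|$ over linear maps $T:X\to Y$ of norm at most $1$. For a measurable set $A$ with $0<\lambda(A)<\infty$, define $R$ by $\lambda(RB_Y)=\delta\lambda(A)$. Then some 1-Lipschitz map $X\to Y$ sends $A$ onto $10^{-4}RB_Y$, while no 1-Lipschitz map $A\to Y$ covers a ball of radius greater than $R$.
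\end{Cor}

For the first assertion, apply Theorem \ref{main} in $Y$ to $T(A)$, where $T$ is extremal. For the second, extend the map to a Lipschitz map of $\R^d$. At almost every density point of $A$ its derivative has norm at most $1$, so the image of $A$ has measure at most $\delta\lambda(A)$ by the area formula.

The proof of Theorem \ref{gaspar} uses proximal maps, which are contractions of Euclidean space. Passing to another norm by John's theorem costs a power of $d$. In fact, Theorem \ref{gaspar} fails for every other norm when $d\ge3$, even in the limit $\rho\to0$:

\begin{Thm}\label{rigid}
Suppose that $d\ge3$ and the norm of $X$ does not come from an inner product. Then there is an $r<1$ with the following property. For every $\varepsilon>0$, there is a compact $C\subseteq B_X$ with $\lambda(B_X\setminus C)<\varepsilon$ such that no 1-Lipschitz map $C\to X$ covers a ball of radius $r$.
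\end{Thm}

Our replacement for Theorem \ref{gaspar} fills the holes of a set using exponentially many maps. We can afford this, since an exponential factor in volume is a constant factor in radius. From now on, $B=B_X$, the open and closed balls of $X$ are denoted by $B(x,r)$ and $\Bbar(x,r)$, and $\mu=\lambda/\lambda(B)$, so that $\mu(B(x,r))=r^d$.

\begin{Thm}\label{fill}
Let $d\ge600$, and let $H\subseteq X$ be open with $\mu(H)\le\exp(-d^65^d)$. Then there are $N\le5^d$ and $36$-Lipschitz maps $f_0,\dots,f_N:X\to X$ such that
\[B\subseteq\bigcup_{j=0}^N f_j\bigl(B(0,2)\setminus H\bigr).\]
\end{Thm}

In the proof, we first compress the $j$th copy of the space in a single direction $v_j$. Such a compression can be arbitrarily strong and still be $4$-Lipschitz in $X$. A fixed point argument arranges the compressions so that a very large amount of material lies over every hole, including the holes displaced by the compressions themselves. This material can then be mapped onto the holes by Euclidean maps, because the surplus pays for the change of norm.

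Finally, let $c(X)$ be the supremum of those $c$ for which every measurable $A$ with $\mu(A)=1$ has a 1-Lipschitz map onto $cB$. Then $10^{-4}\le c(X)\le1$. For the maximum norm, $c(\ell_\infty^d)\le(2^d-1)^{-1/d}$, since the images of $2^d-1$ disjoint translates of $B$ cannot contain all vertices of a larger cube. One might hope that $c(\ell_2^d)\to1$ in the Euclidean case, but this is false:

\begin{Thm}\label{euclid}
We have $c(\ell_2^d)\ge1/8$ for every $d$, and
\[\frac13\le\liminf_{d\to\infty}c(\ell_2^d)\le\limsup_{d\to\infty}c(\ell_2^d)<1.\]
\end{Thm}

We do not determine the best constants in Theorems \ref{main} and \ref{euclid}.

\section*{Use of artificial intelligence}

The new results, their proofs and the text of this paper were produced by an AI model.

\section{Proof of Theorem \ref{main}}\label{sec:main}

In this section we deduce Theorem \ref{main} from Theorem \ref{fill}. The case $d=1$ of Theorems \ref{main} and \ref{euclid} follows from the explicit map given in the introduction, so let $d\ge2$. By John's theorem, we may choose coordinates in which the Euclidean norm $|\cdot|$ satisfies
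\begin{equation}\label{john}
|x|\le\|x\|\le\sqrt d\,|x|.
\end{equation}
The radial retraction $P(x)=x/\max(1,\|x\|)$ onto $B$ is $2$-Lipschitz.

\begin{Lemma}\label{glue}
Let $\Omega_i$ be pairwise disjoint open sets, and let $F,F_i:X\to X$ be $L$-Lipschitz maps with $F_i=F$ outside $\Omega_i$. Then the map equal to $F_i$ on each $\Omega_i$, and to $F$ elsewhere, is $L$-Lipschitz.
\end{Lemma}
\begin{proof}
Only pairs $x\in\Omega_i$, $y\in\Omega_k$ with $i\ne k$ need checking. The segment $[x,y]$ is connected, so it contains a point $z$ outside all the sets $\Omega_l$. Now use $F_i(z)=F_k(z)$ and $\|x-z\|+\|z-y\|=\|x-y\|$.
\end{proof}

The next lemma cuts a set into separated pieces and stacks them in a ball. It combines greedy covering by translates with ball carving of the kind used for padded partitions (see \cite{MN}).

\begin{Lemma}\label{stack}
Let $R,t>0$, let $n$ be a positive integer, and let $A$ be measurable with $\mu(A)>n(t+1)(R+2)^d$. Then there are finitely many nonempty compact sets $A_i\subseteq A$ at mutual distances at least $2$, vectors $z_i$ with $A_i-z_i\subseteq RB$, and a partition of the indices into groups $I_1,\dots,I_n$ such that
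\[\mu\Bigl(RB\setminus\bigcup_{i\in I_j}(A_i-z_i)\Bigr)\le e^{-t}R^d\qquad(j=1,\dots,n).\]
\end{Lemma}
\begin{proof}
We may assume that $A$ is compact. We build the groups one after another. Let $A'$ be the compact part of $A$ that is still available, and let $G$ be the part of $RB$ not yet covered by the current group. The group is closed as soon as $\mu(G)\le e^{-t}R^d$.

Suppose that the group is not yet closed and $\mu(A')>0$. By Fubini's theorem, both
\[\alpha(z)=\frac{\mu(G\cap(A'-z))}{\mu(G)}\quad\text{and}\quad\beta(z)=\frac{\mu(A'\cap B(z,R+2))}{(R+2)^d}\]
have $\mu$-integral $\mu(A')$. Hence there is a $z_i$ with $\alpha_i:=\alpha(z_i)>0$ and $\alpha_i\ge\beta(z_i)$. Put $A_i=A'\cap\Bbar(z_i,R)$, and delete $B(z_i,R+2)$ from $A'$. This step multiplies $\mu(G)$ by $1-\alpha_i\le e^{-\alpha_i}$, and decreases $\mu(A')$ by at most $\alpha_i(R+2)^d$.

While a group is not closed, the sum of its numbers $\alpha_i$ is less than $t$. As $\alpha_i\le1$, each group uses up measure at most $(t+1)(R+2)^d$, so $\mu(A')$ stays positive. The sets $A_i$ lie in a bounded set and are at mutual distances at least $2$, so the process ends after finitely many steps, with all groups closed.
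\end{proof}

This is enough for the Euclidean case, and gives a dimension-dependent bound in general.

\begin{Prop}\label{crude}
The lower bounds in Theorem \ref{euclid} hold. Moreover, for any $X$ and $r>0$, if $A$ is measurable with $\mu(A)\ge(16dr)^d$, then there is a 1-Lipschitz map $f:X\to X$ with $f(A)=f(X)=rB$.
\end{Prop}
\begin{proof}
First let $X$ be Euclidean and $\mu(A)>3^d(t+1)$. Apply Lemma \ref{stack} with $n=R=1$. The map equal to $x-z_i$ on each $A_i$ is 1-Lipschitz, because $B_2$ has diameter $2$. Compose it with the map from Theorem \ref{gaspar}, extend by Kirszbraun's theorem, and apply the nearest point projection onto $(1-e^{-t/d})B_2$. The result is a contraction of $\R^d$ sending $A$ onto this ball. The quotient
\[\frac{1-e^{-t/d}}{3(t+1)^{1/d}}\]
is at least $(1-e^{-2})/(3\sqrt5)>1/8$ for $t=2d$, and tends to $1/3$ for $t=d^2$. The lower bounds follow by scaling.

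Now let $X$ be arbitrary and $\mu(A)\ge(16dr)^d$. By \eqref{john}, $\lambda(A)\ge\lambda(16\sqrt d\,rB_2)$. So there is a Euclidean contraction $h$ of $\R^d$ with $h(A)=2\sqrt d\,rB_2\supseteq2\sqrt d\,rB$. It is $\sqrt d$-Lipschitz in $X$, and we can take $f=rP\bigl(h/(2\sqrt d\,r)\bigr)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{crude} covers $d\le625$. Let $d>625$, and by scaling let $R=125$. Put $t=d^65^d$ and $n=5^d+1$. Then
\[n(2t+1)4^d\le6d^6100^d<125^d\le\mu(A),\]
so we can apply Lemma \ref{stack} with radius $2$ and parameter $2t$. Number the groups from $0$. The set
\[H=\bigcup_{j=0}^{n-1}\Bigl(B(0,2)\setminus\bigcup_{i\in I_j}(A_i-z_i)\Bigr)\]
is open, and $\mu(H)\le n2^de^{-2t}\le e^{-t}$. Let $f_0,\dots,f_N$ be given by Theorem \ref{fill}. For $j\le N$ and $i\in I_j$, the map
\[F_i(x)=\bigl(1-\dist(x,A_i)\bigr)_+\,P\bigl(f_j(x-z_i)\bigr)\]
is $73$-Lipschitz, takes values in $B$, and vanishes outside the open $1$-neighborhood of $A_i$. These neighborhoods are disjoint, so Lemma \ref{glue} combines the $F_i$ into a $73$-Lipschitz map $F:X\to B$.

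Every $y\in B$ equals $f_j(x')$ for some $j$ and some $x'\in B(0,2)\setminus H$. By the definition of $H$, we have $x'=x-z_i$ with $i\in I_j$ and $x\in A_i$, and then $F(x)=y$. Thus $F(A)=B$. Since $10^{-4}R=1/80$, the map $f=F/80$ is as required.
\end{proof}

\section{Proof of Theorem \ref{fill}}

We keep the normalization \eqref{john}, and write $\|\zeta\|_*=\max_{x\in B}\sk\zeta x$. Let $v_1,\dots,v_N$ be a maximal family of unit vectors of $X$ at mutual distances at least $1/2$. Comparing volumes gives $N\le5^d$. Put
\[D_j=\Bbar(v_j,1/3),\qquad q=720d^2N+1.\]
Every $b\in D_j$ satisfies $|b|\le4/3$. Given $\zeta$, choose a unit vector at which $\|\zeta\|_*$ is attained, and a $v_j$ within distance $1/2$ of it. This shows that for every $\zeta\in\R^d$ there is a $j$ such that
\begin{equation}\label{span}
\sk\zeta b\ge\frac{\|\zeta\|_*}6\ge\frac{|\zeta|}{6\sqrt d}\qquad\text{for all }b\in D_j.
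\end{equation}

We start with an estimate on the torus $\T=\R^d/\Z^d$. It says that divergence-free flows in the directions $D_1,\dots,D_N$ cannot all concentrate on the same small set. This is a quantitative form of a theorem of De Philippis and Rindler \cite{DR}; see \cite{BO,BW} for other such forms. The proof follows the heat flow approach to multilinear Kakeya estimates of Bennett, Carbery and Tao \cite{BCT}, and related heat flow arguments appear in \cite{DGPR} and \cite[Section 8]{Endpoint}. We give the details because we need an explicit exponent.

\begin{Lemma}\label{heat}
For $j=1,\dots,N$, let $\rho_j$ be a Borel measure on $\T\times D_j$ of mass at most $1$ such that
\[\int\sk{\nabla h(x)}b\,d\rho_j(x,b)=0\qquad\text{for all }h\in C^\infty(\T).\]
Let $\nu$ be a measure on $\T$ that is dominated by the first marginal of every $\rho_j$. Then $\nu(F)\le2\lambda(F)^{1/q}$ for every Borel set $F\subseteq\T$.
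\end{Lemma}
\begin{proof}
We may assume that $\nu\ne0$. Let $k_t$ be the heat kernel of $\T$, and write $\Box=\partial_t-\Delta$. For $t>0$, define smooth functions $\tau_j>0$ and $b_j$ by
\[\tau_j(t,x)=\int k_t(x-y)\,d\rho_j(y,b),\qquad(\tau_jb_j)(t,x)=\int k_t(x-y)\,b\,d\rho_j(y,b).\]
Then $b_j\in D_j$ by convexity, $\Box\tau_j=0$, $\Box(\tau_jb_j)=0$ and $\dv(\tau_jb_j)=0$. Set
\[\beta_j=\frac{|b_j|^2}8,\qquad u_j=\log\tau_j-\beta_j,\qquad u=\frac1N\sum_ju_j.\]
Let $|Db_j|$ be the Hilbert--Schmidt norm of the spatial derivative. Note that $\beta_j\le2/9$ and $|\nabla\beta_j|\le|Db_j|/3$.

The heat equations give $\Box\log\tau_j=|\nabla\log\tau_j|^2$ and $\Box b_j=2(Db_j)\nabla\log\tau_j$. Hence $\Box\beta_j=2\sk{\nabla\beta_j}{\nabla\log\tau_j}-|Db_j|^2/4$, and
\[\Box u_j=|\nabla u_j|^2-|\nabla\beta_j|^2+\tfrac14|Db_j|^2\ge|\nabla u_j|^2+\tfrac18|Db_j|^2.\]
Averaging over $j$, we get
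\begin{equation}\label{dissip}
\Box u\ge|\nabla u|^2+\frac1N\sum_je_j,\qquad e_j:=|\nabla u_j-\nabla u|^2+\tfrac18|Db_j|^2.
\end{equation}
The divergence condition reads $\sk{\nabla\log\tau_j}{b_j}=-\dv b_j$. Therefore
\[|\sk{\nabla u_j}{b_j}|\le\bigl(\sqrt d+\tfrac49\bigr)|Db_j|\le\tfrac32\sqrt d\,|Db_j|.\]
At a given point, choose $j$ as in \eqref{span} for $\zeta=\nabla u$. By the Cauchy--Schwarz inequality,
\[\frac{|\nabla u|}{6\sqrt d}\le\sk{\nabla u}{b_j}\le\tfrac43|\nabla u_j-\nabla u|+\tfrac32\sqrt d\,|Db_j|\le\sqrt{\bigl(\tfrac{16}9+18d\bigr)e_j}\le\sqrt{20d\,e_j}.\]
Thus $|\nabla u|^2\le720d^2e_j$, and \eqref{dissip} gives $\Box u\ge p|\nabla u|^2$, where $p=1+1/(720d^2N)$ is the exponent conjugate to $q$. Consequently,
\[\Box e^{pu}=pe^{pu}\bigl(\Box u-p|\nabla u|^2\bigr)\ge0,\]
so $\int_\T e^{pu}$ is nondecreasing in $t$. As $t\to\infty$, each $\tau_j$ tends uniformly to the mass of $\rho_j$. Hence $\int_\T e^{pu}\le1$ for all $t$.

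Since $k_t*\nu\le\tau_j$ for every $j$, we have $k_t*\nu\le e^{2/9}e^u$, and so $\|k_t*\nu\|_{L^p}\le2$. Letting $t\to0$ shows that $\nu$ has a density of $L^p$ norm at most $2$. H\"older's inequality finishes the proof.
\end{proof}

Next we define the compressions. The functions below are of the same type as the width functions of Alberti, Cs\"ornyei and Preiss \cite{ACP}. Fix
\[K=2N(96d)^d.\]

\begin{Def}
Let $\G$ be the set of tuples $g=(g_1,\dots,g_N)$ of $\Z^d$-periodic, $3K$-Lipschitz functions $X\to\R$ such that $g_j(0)=0$ and
\begin{equation}\label{mono}
g_j(y+sb)\ge g_j(y)-\frac s{2d}\qquad(y\in X,\ s\ge0,\ b\in D_j).
\end{equation}
For $g\in\G$, put
\[\psi_j^g(y)=y+g_j(y)v_j,\qquad J_g=\sum_j\det D\psi_j^g=\sum_j\bigl(1+\sk{\nabla g_j}{v_j}\bigr).\]
\end{Def}

The set $\G$ is a nonempty compact convex subset of $C(\T)^N$. The map $g\mapsto J_g$ is affine, and continuous in the sense of distributions. So for a fixed open set $U$, the condition that $J_g\ge K$ a.e.\ on $U$ defines a closed convex subset of $\G$.

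\begin{Lemma}\label{shear}
For $g\in\G$, we have $|g_j|\le3/4$, and $\psi_j^g$ is a Lipschitz bijection of $X$ whose inverse is $4$-Lipschitz. Almost everywhere,
\begin{equation}\label{jac}
\det D\psi_j^g\ge\tfrac12+\tfrac13\|\nabla g_j\|_*.
\end{equation}
\end{Lemma}
\begin{proof}
For $s=3d/2$, the set $y+sD_j$ contains a closed Euclidean ball of radius $\sqrt d/2$, so it meets every coset of $\Z^d$. By \eqref{mono}, the oscillation of $g_j$ is at most $3/4$. In particular, $\psi_j^g$ maps every line parallel to $v_j$ onto itself.

Let $x=\psi_j^g(y)$ and $x'=\psi_j^g(y')$, labelled so that $s=g_j(y')-g_j(y)\ge0$. Then $y=y'+sv_j+(x-x')$. If $s>3\|x-x'\|$, then $y\in y'+sD_j$, and \eqref{mono} gives $0<s\le s/(2d)$, which is impossible. Hence $\|y-y'\|\le s+\|x-x'\|\le4\|x-x'\|$.

Finally, \eqref{mono} gives $\sk{\nabla g_j}b\ge-1/2$ for all $b\in D_j$ wherever $g_j$ is differentiable. Minimizing over $b$ yields \eqref{jac}.
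\end{proof}

By duality, Lemma \ref{heat} lets us make $J_g$ large on any prescribed small set.

\begin{Prop}\label{open}
If $U\subseteq X$ is open and $\lambda(U)<(14dNK)^{-q}$, then there is a $g\in\G$ with $J_g\ge K$ a.e.\ on $U$.
\end{Prop}
\begin{proof}
By the compactness of $\G$, it is enough to achieve this on an arbitrary open set with compact closure in $U$. Let $F\subseteq\T$ be the projection of this closure, so $\lambda(F)\le\lambda(U)$. Let $Z$ be the disjoint union of the compact spaces $F$ and $\T\times D_1,\dots,\T\times D_N$. For $h\in C^\infty(\T)^N$, define $\Theta_h\in C(Z)$ by
\begin{align*}
\Theta_h(x)&=\sum_j\sk{\nabla h_j(x)}{v_j}-3NK&&\text{on }F,\\
\Theta_h(x,b)&=\sk{\nabla h_j(x)}b+\frac1{2d}&&\text{on }\T\times D_j.
\end{align*}

We claim that some $\Theta_h$ is strictly positive. Otherwise, the Hahn--Banach theorem separates the affine space of these functions from the open cone of strictly positive functions. This gives a probability measure on $Z$ for which $\int\Theta_h\le0$ for all $h$. Denote its restrictions to $F$ and $\T\times D_j$ by $\nu$ and $\sigma_j$. The linear part of $h\mapsto\int\Theta_h$ must vanish, so the measures $\rho_j=\sigma_j+\nu\otimes\delta_{v_j}$ and $\nu$ satisfy the assumptions of Lemma \ref{heat}. Hence $\nu(F)<1/(7dNK)$. But $h=0$ gives
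\[\frac{1-\nu(F)}{2d}\le3NK\,\nu(F),\]
that is, $\nu(F)\ge1/(6dNK+1)$. This contradiction proves the claim.

Fix such an $h$. Each $h_j$ satisfies \eqref{mono}, and for each $x\in F$ there is a $j$ with $\|\nabla h_j(x)\|_*>3K$. Define
\[g_j(x)=\min_{z\in X}\bigl(h_j(x-z)+3K\|z\|\bigr)+c_j,\]
with $c_j$ chosen so that $g_j(0)=0$. These functions are periodic and $3K$-Lipschitz, and they inherit \eqref{mono}, so $g\in\G$. If $\|\nabla h_j(x)\|_*>3K$, then the minimum is attained at some $z\ne0$, and $g_j(x-sz)\le g_j(x)-3Ks\|z\|$ for $0\le s\le1$. Thus $\|\nabla g_j(x)\|_*\ge3K$ if the gradient exists. By \eqref{jac}, $J_g\ge K$ a.e.\ on $F$.
\end{proof}

Now let $H$ be as in Theorem \ref{fill}. The set on which we need $J_g$ to be large depends on $g$. Define the open set
\[E(g)=H\cup\bigcup_j(\psi_j^g)^{-1}(H),\]
and let $U(g)$ be the union of all open balls $Q$ of $X$ with $\mu(Q\cap E(g))>\mu(Q)/3$. By \eqref{jac} and the Vitali covering lemma,
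\begin{equation}\label{small}
\mu(E(g))\le3N\mu(H),\qquad\mu(U(g))\le3^{d+1}\mu(E(g)).
\end{equation}

\begin{Prop}\label{fixed}
There is a $g\in\G$ with $J_g\ge K$ a.e.\ on $U(g)$.
\end{Prop}
\begin{proof}
Consider the closed convex sets
\[\Phi(g)=\{\tilde g\in\G:J_{\tilde g}\ge K\text{ a.e.\ on }U(g)\}.\]
By \eqref{small} and $\lambda(B)\le2^d$, we have $\lambda(U(g))\le9\cdot30^d\mu(H)$. For $d\ge600$, both $9\cdot30^d$ and $14dNK\le28d(2400d)^d$ are less than $e^{d^2}$, while $(q+1)d^2\le722d^45^d<d^65^d$. Thus Proposition \ref{open} applies to $U(g)$, and $\Phi(g)\ne\emptyset$.

We check that $\Phi$ has closed graph. Let $g^k\to g$ and $\tilde g^k\to\tilde g$ with $\tilde g^k\in\Phi(g^k)$. As $H$ is open, every point of $E(g)$ lies in $E(g^k)$ for large $k$. If $Q$ is one of the balls forming $U(g)$, then Fatou's lemma shows that $Q\subseteq U(g^k)$ for large $k$. So $J_{\tilde g^k}\ge K$ a.e.\ on $Q$ for large $k$, and the same holds for $\tilde g$. Countably many such balls cover $U(g)$, so $\tilde g\in\Phi(g)$.

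By the Kakutani--Fan--Glicksberg theorem \cite{Glicksberg}, a correspondence of a compact convex subset of a normed space into itself, with nonempty convex values and closed graph, has a fixed point. This gives $g\in\Phi(g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fill}]
Take $g$ from Proposition \ref{fixed}, and write $E=E(g)$, $\psi_j=\psi_j^g$ and $\varphi_j=\psi_j^{-1}$. The identity map $f_0$ covers $B\setminus H$, so it remains to cover $B\cap H$.

Let $y\in B\cap H$. The density of $E$ in $B(y,r)$ is continuous in $r$, equals $1$ for small $r$, and tends to $0$ as $r\to\infty$. Choose $r(y)$ for which it equals $1/2$. Then $B(y,r(y))\subseteq U(g)$, and $r(y)\le1/4$ by \eqref{small}. By the Vitali covering lemma, there are countably many points $y_i$, with $r_i=r(y_i)$, such that the balls $B(y_i,2r_i)$ are disjoint and every $B(y,2r(y))$ meets one of them with $r(y)\le2r_i$. Hence
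\begin{equation}\label{cover}
B\cap H\subseteq\bigcup_i\Bbar(y_i,6r_i).
\end{equation}

Put $Q_i=B(y_i,r_i)$. By the area formula,
\[\sum_j\mu\bigl(\psi_j(Q_i\setminus E)\bigr)=\int_{Q_i\setminus E}J_g\,d\mu\ge\frac{Kr_i^d}2=N(16d\cdot6r_i)^d.\]
So for some $j=j(i)$, the set $S_i=\psi_j(Q_i\setminus E)$ satisfies $\mu(S_i)\ge(16d\cdot6r_i)^d$. By Proposition \ref{crude}, there is a 1-Lipschitz map $\sigma_i:X\to X$ with
\[\sigma_i(S_i)=\sigma_i(X)=\Bbar(y_i,6r_i).\]
The set $S_i$ avoids $H$ by the definition of $E$. It lies in $B(0,2)$, because $\|y_i\|\le1$, $r_i\le1/4$ and $|g_j|\le3/4$.

It remains to insert the maps $\sigma_i$ into the maps $\varphi_j$. For $j=j(i)$, let
\[\theta_i=\min\Bigl(1,\bigl(2-\|\varphi_j-y_i\|/r_i\bigr)_+\Bigr),\qquad F_i=(1-\theta_i)\varphi_j+\theta_i\sigma_i.\]
The function $\theta_i$ is $(4/r_i)$-Lipschitz, equals $1$ on $S_i$, and vanishes outside $\Omega_i=\psi_j(B(y_i,2r_i))$. On $\Omega_i$ we have $\|\sigma_i-\varphi_j\|\le8r_i$. For $x\in\Omega_i$ and any $x'$,
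\begin{align*}
F_i(x)-F_i(x')={}&(1-\theta_i(x'))(\varphi_j(x)-\varphi_j(x'))+\theta_i(x')(\sigma_i(x)-\sigma_i(x'))\\
&+(\theta_i(x)-\theta_i(x'))(\sigma_i(x)-\varphi_j(x)),
\end{align*}
which has norm at most $(4+32)\|x-x'\|$. Since $F_i=\varphi_j$ outside $\Omega_i$, the map $F_i$ is $36$-Lipschitz.

For fixed $j$, the open sets $\Omega_i$ with $j(i)=j$ are disjoint. By Lemma \ref{glue}, the map $f_j$ equal to $F_i$ on each of these sets, and to $\varphi_j$ elsewhere, is $36$-Lipschitz. We have $f_{j(i)}(S_i)=\Bbar(y_i,6r_i)$, so the theorem follows from \eqref{cover}.
\end{proof}

\section{Upper bounds and the proofs of Theorems \ref{rigid} and \ref{euclid}}

For Theorem \ref{rigid}, it suffices to remove one thin slab from the ball. We use three classical facts.
\begin{enumerate}
\item If $d\ge3$ and every linear hyperplane of $X$ is the range of a projection of norm $1$, then the norm comes from an inner product \cite{James}.
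\item A self-map of a compact metric space that does not decrease distances is a surjective isometry \cite{FH}.
\item An isometry of $B$ onto itself extends to a linear isometry of $X$ \cite{Mankiewicz}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{rigid}]
By the theorems of Rademacher and Fubini, almost every linear hyperplane $M$ contains a dense set of points at which the norm of $X$ is differentiable. If the gradients at these points are all orthogonal to some unit vector $a$, then $\|z+sa\|\ge\|z\|$ for all $z\in M$ and $s\in\R$, so the projection onto $M$ along $a$ has norm $1$. The existence of such a projection passes to limits of hyperplanes, so by (1) it cannot hold for almost every $M$. Hence some $M$ contains unit vectors $z_1,\dots,z_d$ at which the norm has linearly independent gradients $\xi_1,\dots,\xi_d$. Note that $\|\xi_i\|_*=\sk{\xi_i}{z_i}=1$.

Write $M=e^\perp$ with $\|e\|_*=1$, choose a unit vector $v$ with $\sk ev=1$, and let
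\[C_w=\{x\in B:\sk ex\notin(0,w)\}.\]
If the theorem fails, there are $w_k\to0$, $r_k\to1$ and 1-Lipschitz maps $f_k:C_{w_k}\to X$ whose images contain $r_kB$. Extend these maps to $B$ with uniformly bounded Lipschitz constants. A subsequence converges uniformly to a 1-Lipschitz map $F$ with $F(B)\supseteq B$. Applying (2) to a right inverse of $F$, and then (3), we see that $F$ is a linear isometry. We may therefore assume that
\[\delta_k:=\sup_{x\in C_{w_k}}\|f_k(x)-x\|\to0.\]

Fix $\kappa>0$ such that $\max_i|\sk{\xi_i}a|\le2\kappa$ implies $\|a\|\le1/4$. By differentiability, there is a $T\ge1$ such that
\[\|{\pm}Tz_i-a\|\le T\mp\sk{\xi_i}a+\kappa\qquad(\|a\|=1).\]
On each chord of $M\cap B$ parallel to $z_i$, the function $1-\partial_{z_i}\sk{\xi_i}{f_k}$ is nonnegative and has integral at most $2\delta_k$. Apply the Hardy--Littlewood maximal inequality on these chords, and then Fubini's theorem. For large $k$, we obtain a point $p\in M$ with $\|p\|\le1/4$ such that $f=f_k$ satisfies
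\[\pm\sk{\xi_i}{f(p\pm sz_i)-f(p)}\ge(1-\kappa/T)s\qquad(0<s\le1/2,\ i=1,\dots,d).\]
Let $x=p+sa\in C_{w_k}$, where $\|a\|=1$ and $0<s\le1/(2T)$. Comparing $f(x)$ with $f(p\pm sTz_i)$ gives
\[\pm\sk{\xi_i}{f(x)-f(p)}\ge s(T-\kappa)-s\|{\pm}Tz_i-a\|\ge\pm\sk{\xi_i}{x-p}-2\kappa s.\]
By the choice of $\kappa$,
\begin{equation}\label{near}
\|f(x)-f(p)-(x-p)\|\le\|x-p\|/4.
\end{equation}
Once $\delta_k\le1/(16T)$, this also holds for $s>1/(2T)$, and so for all $x\in C_{w_k}$.

For large $k$, the point $f(p)+w_kv/2$ lies in $r_kB$, so it equals $f(x)$ for some $x\in C_{w_k}$. Then \eqref{near} gives first $\|x-p\|\le2w_k/3$, and then $|\sk ex-w_k/2|\le w_k/6$. This contradicts $x\in C_{w_k}$.
\end{proof}

For the Euclidean upper bound, we test with an ellipsoid and compare it to a Gaussian measure. We write $h$ for differential entropy, and use the standard bound $h(V)\le\frac n2\log(2\pi e\,\E|V|^2/n)$ for random vectors in $\R^n$.

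\begin{proof}[Proof of Theorem \ref{euclid}]
The lower bounds are part of Proposition \ref{crude}. Let $m=\lfloor d/2\rfloor$, and write $x=x'+x''$, where $x'$ is the projection onto the span $\R^m$ of the first $m$ coordinate vectors. Let
\[A=\{x\in\R^d:|x'|^2/2+|x''|^2\le d\}.\]
Suppose that $\limsup c(\ell_2^d)=1$. Then, along a sequence of dimensions, there are contractions $f$ with $f(A)=rB_2$ and $r^2=(\sqrt2+o(1))d$. By Kirszbraun's theorem and a projection, we may assume that $f:\R^d\to rB_2$. Stirling's formula gives
\begin{equation}\label{vol}
\log\lambda(rB_2)=\tfrac d2\log(2\pi e)+\tfrac m2\log2+o(d).
\end{equation}

Let $V$ be a centered Gaussian vector with independent coordinates, the first $m$ of variance $2$ and the others of variance $1$. Let $W$ be an independent centered Gaussian vector in $\R^m$ with covariance $I/2$, and put $U=V'/2+W$. Then $V-U$ is standard Gaussian and independent of $U$. So $\E[f(V)\mid U]=F(U)$, where $F$ is a Gaussian convolution of $f$, and is therefore 1-Lipschitz. We estimate $\mathcal D=\E|f(V)-F(U)|^2$ from both sides.

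Expand $f(V)$ in Hermite polynomials. Consider a term of squared norm $w$, of degree $k$ in $V'$ and degree $l$ in $V''$. It contributes $w$ to $\E|f(V)|^2\le r^2$. It contributes $kw/2$ to $\E|D_{x'}f(V)|^2\le m$, and $lw$ to $\E|D_{x''}f(V)|^2\le d-m$. Corresponding coordinates of $V'$ and $U$ have correlation $1/\sqrt2$, so its contribution to $\mathcal D$ is $(1-2^{-k})w$ if $l=0$, and $w$ if $l\ge1$. In both cases this is at most $(1+k+3l)w/4$. Hence, for large $d$,
\begin{equation}\label{upper}
\mathcal D\le\frac{r^2+2m+3(d-m)}4=\Bigl(\frac{\sqrt2}4+\frac58+o(1)\Bigr)d<0.98\,d.
\end{equation}

Now let $Y$ be uniformly distributed in $rB_2$, and let $\tilde V\in A$ be its image under a Borel right inverse of $f|_A$. As $f$ does not increase volume, $\tilde V$ has a density bounded by $1/\lambda(rB_2)$. On $A$, the density of $V$ is at least $(2\pi e)^{-d/2}2^{-m/2}$. By \eqref{vol}, the relative entropy of $\tilde V$ with respect to $V$ is $o(d)$. Talagrand's transport inequality \cite{Talagrand} gives a coupling in which $\E|V-\tilde V|^2$ is at most four times this relative entropy, and so is $o(d)$.

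Take $W$ independent of $(V,\tilde V)$, and put $\tilde U=\tilde V'/2+W$. Then $\E|\tilde U|^2=m+o(d)$. The mutual information of $Y$ and $\tilde U$ is therefore
\[h(\tilde U)-h(W)\le\tfrac m2\log2+o(d).\]
Together with \eqref{vol}, this gives
\[h\bigl(Y-F(\tilde U)\bigr)\ge h(Y\mid\tilde U)\ge\tfrac d2\log(2\pi e)-o(d).\]
Hence $\E|f(\tilde V)-F(\tilde U)|^2\ge(1-o(1))d$. Since $f$ and $F$ are 1-Lipschitz and $\E|V-\tilde V|^2=o(d)$, it follows that $\mathcal D\ge(1-o(1))d$. This contradicts \eqref{upper}.
\end{proof}

\end{document}
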